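\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Four-dimensional Einstein manifolds with sectional curvature at most $19/20$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete Einstein four-manifold with $Ric=1$ and sectional curvature $K\le \frac{19}{20}$ is isometric to $S^4$, $RP^4$ or $CP^2$ with its standard metric. No lower bound on $K$ is assumed. This conclusion was previously available for $K\le\frac{\sqrt3}2\approx0.866$, and it fails for $K\le1$ because of $S^2\times S^2$. As a consequence, for each $s\ge0$ the same rigidity holds if $K_{ik}+sK_{ij}\ge\frac{1+s}{40}$ for all orthonormal bases with $K_{ik}\ge K_{ij}$.
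\end{abstract}

\maketitle

\section{Introduction}

A Riemannian metric $g$ is Einstein if $Ric=\lambda g$ for a constant $\lambda$. We consider connected four-manifolds with $\lambda>0$, and write $Ric=1$ when $\lambda=1$. With this normalization, the sectional curvature $K$ equals $\frac13$ on $S^4$, fills $[\frac16,\frac23]$ on $CP^2$, and fills $[0,1]$ on $S^2\times S^2$. One would like to know which bounds on $K$ single out these models.

Lower bounds have been studied since Berger \cite{Be}. Gursky and LeBrun \cite{GL} characterized $CP^2$ by $K\ge0$ and a positive intersection form. Yang \cite{Yang} and Costa \cite{Co} proved rigidity when $K$ exceeds an explicit positive constant. In 2026, Cheng \cite{Ch} and Gursky and Malchiodi \cite{GM} treated $K>0$ under topological restrictions. Two preprints of OpenAI \cite{O1,O2} then settled the problem: if $K\ge0$, the universal cover is one of the three models.

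Less is known about upper bounds. The three sectional curvatures through a vector of an orthonormal basis add up to $1$, so $K\ge0$ implies $K\le1$. The converse fails for algebraic curvature tensors. Costa \cite{Co} showed that $K\le\frac23$ forces the manifold to be $S^4$, $RP^4$ or $CP^2$. Zhang \cite{Zh} raised the constant to about $0.7509$, and Cao and Tran \cite{CT} raised it to $\frac{14-\sqrt{19}}{12}\approx0.8034$; see also \cite{CT2,Wu1}. Zhang proved in addition that $K\le\frac{\sqrt3}2$ implies $K\ge0$. Together with \cite{O1,O2}, this gives rigidity for $K\le\frac{\sqrt3}2\approx0.8660$, which is the best earlier bound known to us. Our main result is the following.

\begin{theorem}\label{main}
Let $(M,g)$ be a complete Einstein four-manifold with $Ric=1$ and
$$K\le\frac{19}{20}=0.95 .$$
Then $(M,g)$ is isometric to $S^4$ or $RP^4$ with constant curvature $\frac13$, or to $CP^2$ with the normalized Fubini--Study metric.
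\end{theorem}

\begin{remark}
The constant cannot be raised to $1$, because of $S^2\times S^2$. It is natural to expect that $K\le1$ already forces $(M,g)$ to be locally symmetric. We have not been able to prove this, and upper bounds in $(\frac{19}{20},1]$ remain open.
\end{remark}

We next consider weighted sums of two sectional curvatures. Let $K_{ij}$ be the curvature of the plane spanned by two vectors $e_i,e_j$ of an orthonormal basis.

\begin{theorem}\label{family}
Let $s\ge0$, and let $(M,g)$ be a complete Einstein four-manifold with $Ric=1$. Suppose that
$$K_{ik}+sK_{ij}\ge\frac{1+s}{40}$$
for every orthonormal basis and all distinct $i,j,k$ with $K_{ik}\ge K_{ij}$. Then the conclusion of Theorem \ref{main} holds.
\end{theorem}

The case $s=\frac12$ is the condition introduced by Yang.

\begin{corollary}\label{cor}
The conclusion of Theorem \ref{main} holds for a complete Einstein four-manifold with $Ric=1$ on which $2K_{ik}+K_{ij}\ge\frac3{40}$ whenever $K_{ik}\ge K_{ij}$.
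\end{corollary}

\begin{remark}
Theorem 1.2 of \cite{Zh} assumes $K\ge0$, and has approximately $0.1515+0.0976s$ in place of $0.025+0.025s$. The earlier constants for Corollary \ref{cor} are $\frac9{14}$ in \cite{Yang}, about $0.4005$ in \cite{Zh}, and $\frac{\sqrt{19}-3}4\approx0.3397$ in \cite{CT}. When $K\ge0$, these statements now follow from \cite{O1,O2}. Our results assume nothing about the sign of $K$.
\end{remark}

We do not first reduce to nonnegative curvature, and we do not use the classification in \cite{O1,O2}. Instead we show directly that one of the two Weyl blocks $W^\pm$ vanishes. The idea of applying a Poincar\'e inequality to a mean zero combination of the two blocks is due to Yang \cite{Yang}, and Cao and Tran \cite{CT} used it with powers of the norms. The weighted Poincar\'e inequality that we need is a variant of \cite[Proposition 3.1]{O1}. It is stated there under a positivity assumption, but its proof needs only an upper bound on $K$.

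We add three things to these ideas. First, we use the largest eigenvalues of $W^\pm$ in place of the norms, since these are the quantities that an upper bound on $K$ controls. Second, we split the weight of the Poincar\'e inequality between the two blocks. Third, we choose a truncated test function whose derivative is exactly the share of the weight given to its block. All gradient terms then drop out, and what remains is an elementary inequality that can be checked by hand.

Section 2 collects basic facts and proves a differential inequality for the largest eigenvalue. Section 3 contains the Poincar\'e inequality. In Section 4 we prove the key estimate, Lemma \ref{key}, and then Theorem \ref{main}. Theorem \ref{family} is proved in Section 5.

\section{Preliminaries}

In Sections 2--4, unless otherwise stated, $(M,g)$ is a closed oriented four-manifold scaled so that
$$Ric=3g .$$
Our conventions are $R_{ijij}=K_{ij}$ for $i\ne j$, $[\nabla_i,\nabla_j]\xi_k=R_{ijka}\xi_a$, and $\Delta=\operatorname{tr}\nabla^2$.

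The curvature operator preserves the splitting $\Lambda^2=\Lambda^2_+\oplus\Lambda^2_-$, and it equals $\mathrm{Id}+W^\pm$ on $\Lambda^2_\pm$. The endomorphisms $W^\pm$ are symmetric and trace-free, and we put $|W^\pm|^2=\operatorname{tr}(W^\pm)^2$. Define nonnegative Lipschitz functions
$$v=\tfrac12\lambda_{\max}(W^+),\qquad w=\tfrac12\lambda_{\max}(W^-).$$
Since the traces vanish,
\begin{equation}\label{norm}
|W^+|^2\ge6v^2,\qquad |W^-|^2\ge6w^2,
\end{equation}
and $v=0$ exactly where $W^+=0$. The unit decomposable $2$-forms are the forms $(\omega_++\omega_-)/\sqrt2$ with $\omega_\pm\in\Lambda^2_\pm$ of unit length. Hence $K(\pi)=K(\pi^\perp)$ for every plane $\pi$, and at each point
\begin{equation}\label{maxK}
\max_\pi K(\pi)=1+v+w .
\end{equation}

We use the following standard facts; see \cite{De} and \cite[Theorem 13.30 and 16.73]{Besse}. Part (3) is Hitchin's theorem.

\begin{proposition}\label{facts}
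Let $(M,g)$ be as above.

(1). The tensors $W^+$ and $W^-$ are divergence free.

(2). $\Delta W^\pm=6W^\pm-6(W^\pm)^2+2|W^\pm|^2\,\mathrm{Id}$.

(3). If $W^+\equiv0$ or $W^-\equiv0$, then $(M,g)$ is isometric to the round $S^4$ or to $CP^2$ with a multiple of the Fubini--Study metric.
\end{proposition}

The next lemma is an eigenvalue version of the inequality for $|W^+|^{1/3}$ in \cite{GL}. Closely related computations appear in \cite{De,Wu2,Le}. We give a proof that allows the largest eigenvalue to be multiple.

\begin{lemma}\label{sub}
Let $f=v^{1/3}$. If $\varphi\ge0$ is a Lipschitz function with compact support in $\{v>0\}$, then
\begin{equation}\label{weak}
\int_M\langle\nabla\varphi,\nabla f\rangle\le2\int_M\varphi f\,(v-1).
\end{equation}
Moreover, if $W^+\not\equiv0$, then $\max v\ge1$. The same statements hold for $w$ and $W^-$.
\end{lemma}

\begin{proof}
Fix a point $o$ with $v(o)>0$. Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the eigenvalues of $W^+$ at $o$. Extend an orthonormal eigenbasis $\omega_1,\omega_2,\omega_3$ by parallel transport along the geodesics from $o$, and put $W_{rs}=\langle W^+\omega_r,\omega_s\rangle$. At $o$, the differential and the Laplacian of $W_{rs}$ are the components of $\nabla W^+$ and $\Delta W^+$.

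The form $\sqrt2\,\omega_r$ corresponds to an orthogonal complex structure $I_r$. Proposition \ref{facts}(1) says that $\sum_rI_r\nabla W_{rs}=0$ at $o$ for each $s$. Taking $s=1$ gives
\begin{equation}\label{bianchi}
|\nabla W_{11}|\le|\nabla W_{12}|+|\nabla W_{13}|\qquad\text{at }o .
\end{equation}

For $\epsilon>0$ and $r=2,3$, put $\gamma_r=\lambda_1-\lambda_r+\epsilon$, so that $\gamma_2+\gamma_3=3\lambda_1+2\epsilon$. Near $o$, define
$$\omega=\omega_1+\frac{W_{12}}{\gamma_2}\omega_2+\frac{W_{13}}{\gamma_3}\omega_3,\qquad
\ell=\frac{\langle W^+\omega,\omega\rangle}{|\omega|^2}.$$
The function $\ell$ is smooth, and $\ell\le2v$ with equality at $o$. Since $W_{rs}(o)=0$ for $r\ne s$,
$$\ell=W_{11}+\sum_{r=2}^3\Big(\frac2{\gamma_r}-\frac{\lambda_1-\lambda_r}{\gamma_r^2}\Big)W_{1r}^2+O\big(d(o,\cdot)^3\big).$$
The coefficient of $W_{1r}^2$ is at least $1/\gamma_r$. By Proposition \ref{facts}(2) and \eqref{norm}, we have $\Delta W_{11}\ge6\lambda_1-3\lambda_1^2$ at $o$. The Cauchy--Schwarz inequality and \eqref{bianchi} now give, at $o$,
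$$\Delta\ell\ge6\lambda_1-3\lambda_1^2+\sum_{r=2}^3\frac{2|\nabla W_{1r}|^2}{\gamma_r}
\ge6\lambda_1-3\lambda_1^2+\frac{2|\nabla W_{11}|^2}{3\lambda_1+2\epsilon}.$$
Also $\nabla\ell=\nabla W_{11}$ at $o$. So $f_\epsilon=(\ell/2)^{1/3}$ touches $f$ from below at $o$, and there
\begin{equation}\label{barrier}
\Delta f_\epsilon=\frac f{3\lambda_1}\Big(\Delta\ell-\frac{2|\nabla\ell|^2}{3\lambda_1}\Big)\ge2f(1-v)-C\epsilon,
\end{equation}
with $C$ independent of $\epsilon$.

On $\{v>0\}$, the function $f$ is locally a supremum of smooth functions with uniformly bounded $C^2$ norms, so it is locally semiconvex. Its distributional Laplacian is therefore a measure with nonnegative singular part. By Alexandrov's theorem, the absolutely continuous part is the pointwise Laplacian, which is at least $2f(1-v)$ almost everywhere by \eqref{barrier}. This proves \eqref{weak}.

Finally, if $o$ is a positive maximum point of $v$, then $f_\epsilon$ has a local maximum at $o$. Letting $\epsilon\to0$ in \eqref{barrier} gives $v(o)\ge1$. Reversing the orientation gives the statements for $w$.
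\end{proof}

\section{Einstein four-manifolds with curvature bounded from above}

An upper bound on $K$ improves the Lichnerowicz estimate. The proof below is that of \cite[Proposition 3.1]{O1}, which corresponds to $m=2$, with the dependence on the upper bound made explicit.

\begin{proposition}\label{poincare}
Suppose that $K\le1+m$ for a constant $m>0$, and put
$$\rho=4+\frac2m\,(v^2+w^2).$$
Then every Lipschitz function $\psi$ with $\int_M\psi=0$ satisfies
$$\int_M\psi^2\le\int_M\frac{|\nabla\psi|^2}{\rho}.$$
\end{proposition}

\begin{proof}
By approximation in $H^1$ we may assume that $\psi$ is smooth. Solve $\Delta u=\psi$, and let $S$ be the trace-free Hessian of $u$. Bochner's formula gives
\begin{equation}\label{bochner}
\int_M|S|^2=\int_M\Big(\frac34\psi^2-3|\nabla u|^2\Big).
\end{equation}

Let $W$ be the full Weyl tensor. It is trace-free and divergence free, and it satisfies $W_{ikjl}W_{ikja}=(|W^+|^2+|W^-|^2)g_{la}$. Integrating by parts and commuting derivatives, we obtain
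\begin{align}
\int_MW_{ikjl}S_{ij}S_{kl}
&=-\int_MW_{ikjl}\,u_l\,\nabla_k\nabla_iu_j
=\frac12\int_MW_{ikjl}R_{ikja}\,u_lu_a\notag\\
&=\frac12\int_M\big(|W^+|^2+|W^-|^2\big)|\nabla u|^2
\ge3\int_M(v^2+w^2)|\nabla u|^2,\label{lower}
\end{align}
where the last step is \eqref{norm}.

At a given point, choose an orthonormal basis that diagonalizes $S$, with eigenvalues $s_1,\dots,s_4$. Since $\sum_is_i=0$, for $\{j,k,l\}=\{2,3,4\}$ we have
$$2(s_1s_j+s_ks_l)=2(s_1+s_j)^2-|S|^2,\qquad\text{and also}\qquad\sum_{j=2}^4(s_1+s_j)^2=|S|^2 .$$
Moreover $W_{1j1j}=W_{klkl}=K_{1j}-1$ and $\sum_{j=2}^4(K_{1j}-1)=0$. Therefore
\begin{equation}\label{upper}
W_{ikjl}S_{ij}S_{kl}=2\sum_{j=2}^4(K_{1j}-1)(s_1+s_j)^2\le2m|S|^2 .
\end{equation}

Combining \eqref{bochner}, \eqref{lower} and \eqref{upper} gives $\int_M\rho|\nabla u|^2\le\int_M\psi^2$. Hence
$$\int_M\psi^2=-\int_M\langle\nabla\psi,\nabla u\rangle
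\le\Big(\int_M\frac{|\nabla\psi|^2}\rho\Big)^{1/2}\Big(\int_M\psi^2\Big)^{1/2},$$
and the proposition follows.
\end{proof}

\section{Rigidity of Einstein four-manifolds with curvature bounded from above}

From now on $m=\frac{37}{20}$ and $b=\frac{203}{200}$. For $x>0$, put
$$P(x)=2+\frac{40}{259}\,x^2-b\,x^{-1/3},\qquad \varphi(x)=x^{1/3}\max\{P(x),0\},$$
and let $\varphi(0)=0$. The function $P$ is strictly increasing and has a unique zero $x_0$, with $0<x_0<1$. So $\varphi(x)>0$ exactly when $x>x_0$.

The reason for this choice is the following identity. With $z=x^{1/3}$ and $x>x_0$, we have $\varphi=2z+\frac{40}{259}z^7-b$, and hence
\begin{equation}\label{dphi}
\frac{d\varphi}{dz}=2+\frac2m\,x^2 .
\end{equation}

For $t>0$, define
$$Q_t(x,y)=\big(\varphi(x)-t\varphi(y)\big)^2+2\varphi(x)\,x^{1/3}(1-x)+2t^2\varphi(y)\,y^{1/3}(1-y).$$
Our key estimate is as follows.

\begin{lemma}\label{key}
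Let $t>0$, and let $x,y\ge0$ satisfy $x+y\le m$. Then $Q_t(x,y)\ge0$, and the inequality is strict if $\max\{x,y\}>x_0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{diag}
P(x)+2(1-x)>0\qquad\text{for }x_0<x\le m .
\end{equation}
This is clear for $x\le1$. On $[1,m]$ we have
\begin{equation}\label{dP}
P'(x)\le\frac47+\frac b3<1,
\end{equation}
so it suffices to check \eqref{diag} at $x=m$. Since $m^{-1/3}<0.815$,
$$P(m)>2+\frac{37}{70}-1.015\cdot0.815>1.701>2(m-1).$$

If $x,y\le x_0$, then $Q_t=0$. If exactly one of $x,y$ exceeds $x_0$, then $Q_t>0$ by \eqref{diag}. So assume $x,y>x_0$, and put $\xi=x^{1/3}$, $\eta=ty^{1/3}$. Then
$$Q_t=P(x)\big[P(x)+2(1-x)\big]\xi^2-2P(x)P(y)\,\xi\eta+P(y)\big[P(y)+2(1-y)\big]\eta^2 .$$
The diagonal coefficients of this quadratic form are positive by \eqref{diag}. Its determinant is $2P(x)P(y)H(x,y)$, where
$$H(x,y)=(1-y)P(x)+(1-x)P(y)+2(1-x)(1-y).$$
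It remains to prove that $H>0$. By symmetry there are two cases.

\smallskip
{\bf Case 1: $x\le1$ and $y\le1$.}
All three terms of $H$ are nonnegative. One of the first two is positive, because $x+y<2$.

\smallskip
{\bf Case 2: $x>1$.}
Here $y<\frac{17}{20}$. By \eqref{dP},
$$\frac{\partial H}{\partial x}=(1-y)\big(P'(x)-2\big)-P(y)<0\qquad\text{for }1\le x\le m .$$
Thus $H(x,y)\ge G(y)$, where $G(y)=H(m-y,y)$. The following claim finishes the proof.

\begin{claim}\label{claim}
$G(y)>0$ for $0<y\le\frac m2$.
\end{claim}

\emph{Proof of Claim \ref{claim}.}
Put $r(x)=(\frac{17}{20}-x)\,x^{-1/3}$. Expanding the definition of $H$ gives
\begin{align*}
G(y)&=\frac{52}{37}\,y(m-y)-\frac{61}{70}+b\big[r(y)+r(m-y)\big],\\
G'(y)&=\frac{52}{37}\,(m-2y)+b\big[r'(y)-r'(m-y)\big],
\end{align*}
where $r'(x)=-\frac13\,x^{-1/3}\big(2+\frac{17}{20x}\big)$. Both $x^{-1/3}$ and $-x^{2/3}$ have positive fourth derivative, so $r'''$ is increasing. Hence
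$$G'''(y)=b\big[r'''(y)-r'''(m-y)\big]\le0\qquad\text{for }0<y\le\tfrac m2 .$$
So $G'$ is concave on $(0,\frac m2]$. Note also that $G'(\frac m2)=0$.

Cubing verifies the bounds
\begin{gather*}
1.5285<0.28^{-1/3}<1.5286,\qquad 0.8603<1.57^{-1/3}<0.8605,\\
0.3^{-1/3}<1.494,\qquad 1.55^{-1/3}>0.864 .
\end{gather*}
Substituting them, we find
$$G(0.28)>\frac{52}{37}\cdot0.4396-\frac{61}{70}+1.015\,(0.57\cdot1.5285-0.72\cdot0.8605)>0.0018$$
and
$$-0.052<G'(0.28)<-0.051,\qquad G'(0.3)>0.058 .$$
By the concavity of $G'$, we have $G'<0$ on $(0,0.28]$, $G'>-0.052$ on $[0.28,0.3]$, and $G'\ge0$ on $[0.3,\frac m2]$. Therefore
$$G(y)>0.0018-0.052\cdot0.02>0$$
on $(0,\frac m2]$. This proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Myers' theorem, the universal cover of $M$ is closed. We work on this cover, orient it, and rescale the metric so that $Ric=3g$. The hypothesis becomes $K\le\frac{57}{20}=1+m$. By \eqref{maxK},
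$$v+w\le m .$$

Suppose that neither $W^+$ nor $W^-$ vanishes identically. Put
$$f=v^{1/3},\qquad h=w^{1/3},\qquad\varphi_1=\varphi(v),\qquad\varphi_2=\varphi(w).$$
The functions $\varphi_1,\varphi_2$ are nonnegative and Lipschitz. They are supported in $\{v\ge x_0\}$ and $\{w\ge x_0\}$, respectively. By Lemma \ref{sub}, $\max v\ge1$ and $\max w\ge1$, so neither function is identically zero. Hence there is $t>0$ with
$$\int_M(\varphi_1-t\varphi_2)=0 .$$

Split the weight of Proposition \ref{poincare} as $\rho=\rho_1+\rho_2$, where
$$\rho_1=2+\frac2mv^2,\qquad\rho_2=2+\frac2mw^2 .$$
By \eqref{dphi}, $\nabla\varphi_1=\rho_1\nabla f$ almost everywhere on $\{v>x_0\}$, and $\nabla\varphi_1=0$ almost everywhere on the complement. The same holds for $\varphi_2$, $\rho_2$ and $h$. The Cauchy--Schwarz inequality then gives
$$\frac{|\nabla\varphi_1-t\nabla\varphi_2|^2}{\rho_1+\rho_2}
\le\frac{|\nabla\varphi_1|^2}{\rho_1}+t^2\frac{|\nabla\varphi_2|^2}{\rho_2}
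=\langle\nabla\varphi_1,\nabla f\rangle+t^2\langle\nabla\varphi_2,\nabla h\rangle .$$
Apply Proposition \ref{poincare} to $\varphi_1-t\varphi_2$, and then apply Lemma \ref{sub} to each term on the right. We obtain
$$\int_M(\varphi_1-t\varphi_2)^2\le2\int_M\varphi_1f\,(v-1)+2t^2\int_M\varphi_2h\,(w-1).$$
In other words,
$$\int_MQ_t(v,w)\le0 .$$
But by Lemma \ref{key}, $Q_t(v,w)$ is nonnegative everywhere and is positive on the nonempty open set $\{v>x_0\}$. This is a contradiction.

So $W^+\equiv0$ or $W^-\equiv0$. By Proposition \ref{facts}(3), the universal cover is the standard $S^4$ or $CP^2$. The only nontrivial free isometric quotient of $S^4$ is $RP^4$. Every diffeomorphism of $CP^2$ has Lefschetz number $1$ or $3$, so $CP^2$ has no nontrivial free quotient. The normalization $Ric=1$ fixes the scale, and the theorem follows.
\end{proof}

\section{Rigidity of Einstein four-manifolds with two-positive sectional curvature}

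We return to the normalization $Ric=1$, and show that the hypothesis of Theorem \ref{family} implies that of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{family}]
Let $e_1,e_4$ be an orthonormal basis of an arbitrary tangent plane, and let $e_2,e_3$ be an orthonormal basis of its orthogonal complement. Rotating the pair $e_2,e_3$ through a right angle exchanges $K_{12}$ and $K_{13}$. So after a suitable intermediate rotation we have $K_{12}=K_{13}$. Since $K_{12}+K_{13}+K_{14}=1$, the hypothesis for this basis reads
$$(1+s)\,\frac{1-K_{14}}2\ge\frac{1+s}{40}.$$
Thus $K_{14}\le\frac{19}{20}$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
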